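# σ-finite invariant measures as lower limits, with an application to real 1-dimensional dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens proved that an ergodic conservative map $f$ has a σ-finite invariant measure absolutely continuous with respect to $\lambda$, provided the densities of $f^n_*\lambda$ have locally bounded distortion. We give a short proof, in which the invariant density is written down as a pointwise lower limit. It needs no compactness, no Banach limit and no comparison between different parts of the space. It works on any probability space and uses only the lower distortion bound, on a single set. We also reprove Martens' theorem on maps with negative Schwarzian derivative.

## 1. Introduction

A dynamical system need not have an absolutely continuous invariant measure, even if infinite σ-finite measures are allowed [O]. A widely used sufficient condition was found by Martens [M].

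Let $\lambda$ be a probability measure on $X$, and let $f:X\to X$ be measurable with $f_*\lambda\ll\lambda$. As in [M], call $f$ *ergodic conservative* if $\bigcup_{n\ge0}f^{-n}A$ has full measure whenever $\lambda(A)>0$. Distortion is defined in section 2.

**Theorem A** (Martens). *If $f$ is ergodic conservative and the densities of $f^n_*\lambda$ have locally bounded distortion, then $f$ has a σ-finite invariant measure equivalent to $\lambda$.*

The proof in [M], for Borel measures on σ-compact spaces, adapts the ratio limits of Harris [H]. The sums $\sum_{i<n}f^i_*\lambda$ are normalized on one element of a partition and then estimated on every other element. A subsequence converging weakly on compact pieces is extracted, and its limit is checked to be invariant.

Sumi and Urbański [SU, Theorem 8.13] removed the topology by using a Banach limit; see also [KU, section 2.4] and [ASU, Theorem 18.1]. They still need the estimates on every piece. They must also prove countable additivity on each piece and glue the resulting measures. In both approaches invariance requires care, because the preimage of one piece may meet infinitely many others, and mass could be lost in the limit.

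We allow mass to be lost and take the pointwise lower limit of the densities. This limit always exists, always defines a measure $\mu$, and always satisfies $f_*\mu\le\mu$. Distortion is needed only to see that $\mu\neq0$. Recurrence then gives σ-finiteness, equivalence and invariance. The whole proof is in section 2. Its only tools are the Radon–Nikodym theorem, monotone convergence, and the lemmas of Fatou and Borel–Cantelli.

The ingredients are classical. The normalization on a fixed set is that of [H] and [M]. Normalized series with a parameter tending to a critical value are familiar from Patterson [P]. The stability of subinvariance under lower limits, and the invariance of subinvariant measures under recurrence, belong to the theory of Markov operators (see [Fe], [Fo]); both are proved below. Our contribution is the observation that they make the compactness and comparison arguments unnecessary.

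The remaining sections are not needed for Theorem A. Section 3 varies the initial measure and the recurrence hypothesis. Section 4 proves the second theorem of [M], in which $f$ may be dissipative.

**Theorem B** (Martens). *Let $f$ be a $C^3$ map of the interval or the circle such that*

1. *there are finitely many critical points, and the Schwarzian derivative is negative at all other points;*
2. *some orbit is dense;*
3. *the critical points lie in a closed set $\Lambda$ of Lebesgue measure zero with $f(\Lambda)\subset\Lambda$.*

*Then $f$ has a σ-finite invariant measure equivalent to Lebesgue measure.*

The conservative unimodal case is due to Hofbauer and Keller [HK].

Throughout, sets are measurable, $f_*\mu(A)=\mu(f^{-1}A)$, and $h\lambda$ is the measure with density $h:X\to[0,\infty]$.

## 2. The construction of the invariant density

Let $\rho_n$ be the density of $f^n_*\lambda$. The distortion is *bounded on* a set $J$ with $\lambda(J)>0$ if there is a constant $K$ such that
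$$
\frac1K\,\frac{\lambda(A)}{\lambda(J)}\,\lambda(f^{-n}J)\le\lambda(f^{-n}A)\le K\,\frac{\lambda(A)}{\lambda(J)}\,\lambda(f^{-n}J)
\qquad(A\subset J,\ n\ge0).
$$
Equivalently, almost everywhere on $J$, each $\rho_n$ is within a factor $K$ of its mean over $J$. The distortion is *locally bounded* if countably many such sets cover $X$ up to a null set. (In [M] these sets are also required to be disjoint and σ-compact.)

Of this hypothesis we keep only the following: there are a set $I$ with $\lambda(I)>0$ and a constant $c>0$ such that
$$
\rho_n\ge c\int_I\rho_n\,d\lambda\quad\text{a.e. on }I,\text{ for all }n\ge0. \tag{1}
$$
Any set $I$ of bounded distortion will do, with $c=1/(K\lambda(I))$.

For $k\geq1$ put $t_k=k/(k+1)$, and define
$$
u_k=\sum_{n\ge0}t_k^n\rho_n,\qquad
h_k=\frac{u_k}{\int_Iu_k\,d\lambda},\qquad
h=\liminf_{k\to\infty}h_k,\qquad \mu=h\lambda. \tag{2}
$$
The denominator is positive and finite, since $\rho_0=1$ and $\int\rho_n\,d\lambda=1$.

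**Lemma 2.1.** *If (1) holds, then $h\ge c$ a.e. on $I$, $\mu(I)\le1$, and $f_*\mu\le\mu$.*

*Proof.* Summing (1) gives $h_k\ge c$ a.e. on $I$, so $h\geq c$ there. Since $\int_Ih_k\,d\lambda=1$, Fatou's lemma gives $\mu(I)\le1$.

The density of $f_*(u_k\lambda)$ is $\sum_n t_k^n\rho_{n+1}\le u_k/t_k$. Let $g_m=\inf_{k\ge m}h_k$. Then the density of $f_*(g_m\lambda)$ is a.e. at most $h_k/t_k$ for every $k\ge m$. As $t_k\to1$, it is at most $h$. Thus
$$
\int_{f^{-1}A}g_m\,d\lambda\le\mu(A)
$$
for every $A$. Since $g_m\uparrow h$, the left side tends to $\mu(f^{-1}A)$. ∎

**Lemma 2.2.** *Let $f$ be ergodic conservative. Suppose that $\mu=h\lambda$ satisfies $f_*\mu\le\mu$, and that $0<\mu(I)<\infty$ for some set $I$. Then $0<h<\infty$ a.e. and $f_*\mu=\mu$.*

*Proof.* The sets $f^{-n}I$ cover almost all of $X$, and $\mu(f^{-n}I)\le\mu(I)<\infty$. Hence $h<\infty$ a.e. The preimages of $\{h=0\}$ are all $\mu$-null. Since $\mu\ne0$, they cannot cover almost all of $X$. Hence $h>0$ a.e.

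Subtracting densities, write $\mu=f_*\mu+\eta$, where $\eta\ll\lambda$ is a nonnegative measure. For every $N$,
$$
\sum_{n<N}\eta(f^{-n}I)=\mu(I)-\mu(f^{-N}I)\le\mu(I). \tag{3}
$$
By Borel–Cantelli, $\eta$ is carried by the set of points that visit $I$ only finitely often. This set is $\bigcup_n f^{-n}Z$, where $Z$ is the $\lambda$-null set of points that never visit $I$. It is therefore $\lambda$-null, and $\eta=0$. ∎

The two lemmas give Theorem A in a sharper form.

**Theorem 2.3.** *Let $f$ be ergodic conservative and assume (1). Then (2) defines a σ-finite invariant measure equivalent to $\lambda$. On every set $J$ of bounded distortion its density is essentially bounded away from $0$ and $\infty$; in particular $0<\mu(J)<\infty$.*

*Proof.* The first assertion follows from Lemmas 2.1 and 2.2. After removing a null set from $J$, we have $\rho_n(x)\le K^2\rho_n(y)$ for all $x,y\in J$ and all $n$. Taking sums and lower limits gives
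$$
h(x)\le K^2h(y)\qquad(x,y\in J). \tag{4}
$$
Since $0<h<\infty$ a.e., the second assertion follows. ∎

## 3. The initial measure and the recurrence hypothesis

Allowing an initial measure other than $\lambda$ turns the sufficient condition into a characterization. The following is a one-set form of [M, Corollary 2.8].

**Proposition 3.1.** *An ergodic conservative map has a nonzero σ-finite invariant measure $\mu\ll\lambda$ if and only if there are a σ-finite measure $\nu\ll\lambda$ and a set $I$ such that $\nu(I)>0$, $\sup_n\nu(f^{-n}I)<\infty$, and the densities $\rho_n$ of $f^n_*\nu$ satisfy (1) for some $c>0$.*

*Proof.* Each $f^n_*\nu$ is a countable sum of finite absolutely continuous measures, so it has a density with values in $[0,\infty]$. The hypotheses give $0<\int_Iu_k\,d\lambda<\infty$. This is all that section 2 required of the initial measure, so the same proof applies.

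Conversely, let $h\lambda$ be nonzero, σ-finite and invariant. Choose $a>0$ so that $I=\{a\le h\le2a\}$ has positive measure, and take $\nu=h\lambda$. Then $\rho_n=h$, and (1) holds with $c=1/2$. ∎

We return to the initial measure $\lambda$. Ergodic conservativity can be replaced by irreducibility and the divergence of one series, which is the kind of hypothesis used in [SU] and [KU].

**Proposition 3.2.** *Let $\mathcal G$ be a countable family of sets of bounded distortion covering almost all of $X$. Assume that*

1. *for all $J,J'\in\mathcal G$ there is $n\geq0$ with $\lambda(J\cap f^{-n}J')>0$;*
2. *$\sum_n\lambda(f^{-n}I)=\infty$ for some $I\in\mathcal G$.*

*Then (2) defines a σ-finite invariant measure equivalent to $\lambda$.*

*Proof.* Lemma 2.1 and (4) did not use recurrence, so they still hold. Fix $J\in\mathcal G$. The function $h$ is integrable on each set $J\cap f^{-n}I$, and one of these has positive measure. Also, $B=I\cap f^{-m}J$ has positive measure for some $m$, so $\mu(J)\ge\mu(B)>0$. By (4), $h$ is essentially bounded away from $0$ and $\infty$ on $J$. Thus $\mu$ is σ-finite and equivalent to $\lambda$, and we can write $\mu=f_*\mu+\eta$ as before.

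By (1),
$$
\lambda(f^{-n-m}J)\ge\lambda(f^{-n}B)\ge c\,\lambda(B)\,\lambda(f^{-n}I),
$$
so $\sum_n\lambda(f^{-n}J)=\infty$. Let $W$ be the set of points of $J$ that never return to $J$. The sets $f^{-n}W$ are disjoint, so $\sum_n\lambda(f^{-n}W)\le1$. Bounded distortion on $J$ now forces $\lambda(W)=0$. Hence almost every point of $J$ returns infinitely often. Then (3), with $J$ in place of $I$, and Borel–Cantelli give $\eta(J)=0$. As $J$ was arbitrary, $\eta=0$. ∎

## 4. Application to 1-dimensional real dynamics

Let $X$ be $[0,1]$ or $\mathbb R/\mathbb Z$, let $\lambda$ be Lebesgue measure, and let $f$ be as in Theorem B. Outside a finite set $f$ is a local diffeomorphism, so $f_*\lambda\ll\lambda$. Every tail of the dense orbit is dense; in particular $f$ is onto. The Schwarzian derivative $Sg=D^3g/Dg-\frac32(D^2g/Dg)^2$ satisfies
$$
S(g\circ f)=(Sg\circ f)(Df)^2+Sf,\qquad D^2\big(|Dg|^{-1/2}\big)=-\tfrac12|Dg|^{-1/2}Sg. \tag{5}
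$$

On the circle $\Lambda$ is nonempty, for otherwise $|Df|^{-1/2}$ would be periodic and strictly convex. On the interval we may assume that $\Lambda$ contains the endpoints. Indeed, let $E=\{0,1\}\setminus\Lambda$. A preimage of a point of $E$ is an extremum of $f$ outside $\Lambda$. It is not critical, so it lies in $E$. Thus $E\subset f(E)$, hence $f(E)=E$ by finiteness, and we can add $E$ to $\Lambda$.

The components of $\Omega=X\setminus\Lambda$ are now open intervals, called *gaps*, and $f^{-1}\Omega\subset\Omega$. A gap $J$ contains no critical value of $f^n$ and no image of an endpoint. So $f^n:f^{-n}J\to J$ is a finite covering, and each inverse branch maps $J$ into a single gap. The dense orbit shows:

$(*)$ *for any gaps $J,J'$, some inverse branch of some iterate maps $J'$ into $J$.*

For $u\geq0$, the density of $f_*(u\lambda)$ is given on $\Omega$ by the finite sum
$$
Pu(y)=\sum_{f(x)=y}\frac{u(x)}{|Df(x)|}.
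$$
We need a form of the Koebe lemma. The use of concavity goes back to Misiurewicz [Mi].

**Lemma 4.1.** *Let $v\ge0$ be constant on each gap, and let $u=P^nv$. On every compact interval $L\subset\Omega$,*
$$
u(x)\le e^{C_L|x-y|}\,u(y)\qquad(x,y\in L), \tag{6}
$$
*where $C_L=2/\operatorname{dist}(L,\Lambda)$ and $|x-y|$ is measured along $L$.*

*Proof.* On the gap $J\supset L$, the function $u$ is a nonnegative linear combination of the functions $|Dg|$, where $g$ runs over the inverse branches of $f^n$. By (5), $Sg\ge0$, and $\varphi=|Dg|^{-1/2}$ is positive and concave on $J$. Its tangent lines are therefore nonnegative at both ends of $J$, so $|D\varphi(x)|\le\varphi(x)/\operatorname{dist}(x,\Lambda)$. Hence $\log|Dg|$ is $C_L$-Lipschitz on $L$. ∎

Inequality (6) is preserved by sums, positive multiples and lower limits.

*Proof of Theorem B.* There are two cases.

*Finitely many gaps.* Then $\Lambda$ is finite. Let $\mathcal G$ be a countable family of nondegenerate compact intervals in $\Omega$ whose interiors cover $\Omega$. Lemma 4.1 with $v=1$ bounds the distortion on each of them. The dense orbit gives condition 1 of Proposition 3.2, so it remains to check condition 2.

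If it fails, Borel–Cantelli gives an orbit $(x_n)$ in $\Omega$ that visits each member of $\mathcal G$ only finitely often. Thus $\operatorname{dist}(x_n,\Lambda)\to0$. Let $p_n\in\Lambda$ be nearest to $x_n$, and let $T_n$ be the short interval joining them. Since $\Lambda$ is finite and $f$ is continuous, $f(p_n)=p_{n+1}$ for all large $n$. There is no critical point in the interior of $T_n$, so $f(T_n)=T_{n+1}$ for all large $n$. The dense orbit enters one of these intervals and therefore tends to $\Lambda$, a contradiction.

*Infinitely many gaps $J_1,J_2,\dots$* We let the initial measure move off to infinity, as Harris [H] did for transient Markov chains. Fix $x_0\in\Omega$ and put
$$
u_k=\sum_{n\ge0}t_k^nP^n\mathbf 1_{J_k},\qquad h_k=\frac{u_k}{u_k(x_0)}.
$$
Each $u_k$ is integrable and satisfies (6), so it is finite on $\Omega$. It is positive by $(*)$. Shifting the index of summation gives
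$$
t_kPh_k\le h_k,\quad\text{with equality outside }J_k. \tag{7}
$$
By $(*)$, every gap contains a point $z$ with $f^n(z)=x_0$ for some $n$. Iterating (7) gives
$$
h_k(z)\le t_k^{-n}|Df^n(z)|\le2^n|Df^n(z)|.
$$
Together with (6), this makes the sequence $h_k$ locally bounded and equicontinuous. By Arzelà–Ascoli, a subsequence converges on $\Omega$ to a continuous function $h$ with $h(x_0)=1$.

The sum defining $P$ is finite, and each point of $\Omega$ lies in only one $J_k$. So (7) gives $Ph=h$ in the limit. By (6), $h$ is positive on the gap of $x_0$. By $(*)$ and $Ph=h$, it is then positive on all of $\Omega$. The measure $h\lambda$ is the one required. ∎
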